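\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\A}{\mathcal A}
\newcommand{\Pp}{\mathcal P^+}
\newcommand{\T}{\mathbb T}
\newcommand{\hD}{\hat D}
\newcommand{\hL}{\hat L}
\newcommand{\hR}{\hat R}

\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}

\medskip
{\noindent\Large\bf Factorized Difference Operators\\[.3ex]
with Koornwinder Eigenfunctions}

\bigskip
{\small
\noindent{\bf Abstract.}
We give a short, self-contained proof of van Diejen's theorem that his explicit
difference operators $\hD_1,\dots,\hD_n$ commute and have the Koornwinder
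polynomials as joint eigenfunctions. The proof rests on the identity
$\hD_r=\sum_{|J|=r}\hR_J\hL_J$, in which $\hL_J$ and $\hR_J$ are mutually
adjoint operators that shift the variables indexed by $J$ over half a step.
Their only denominators are factors of the Weyl denominator, so no residue has
to be computed. The eigenvalues are read off from leading coefficients, and the
quadratic form of $\hD_r$ is a sum of squares. The argument covers the whole
parameter domain, boundary included.

\smallskip
\noindent{\sl Key words \& Phrases:} commuting difference operators,
Koornwinder polynomials, factorization, lowering and raising operators,
quantum integrability.\par}

\tableofcontents

\section{Introduction}

Koornwinder's polynomials \cite{koo} extend the Askey--Wilson polynomials to $n$
variables, and they contain Macdonald's polynomials \cite{mac} for the classical
root systems as special or limiting cases. They were first obtained as
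eigenfunctions of a single difference operator. In \cite{vd1}, van Diejen wrote
down $n$ operators $\hD_1,\dots,\hD_n$, the first being Koornwinder's. He proved
that the polynomials diagonalize all of them and computed the eigenvalues. He
deduced that the operators commute and generate an algebra isomorphic to that of
the symmetric polynomials in $n$ variables.

The plan of his proof is to show that $\hD_r$ is triangular and symmetric. The
labor lies in carrying this out, because the coefficients of $\hD_r$ are
alternating sums over chains of subsets. Their terms have poles on shifted root
hyperplanes, which Weyl group invariance does not remove. In \cite{vd1} these
poles are cancelled by two sign-reversing involutions on chains. The eigenvalues
are then determined from a linear system, solved with a third involution, and
symmetry is proved by moving contours one variable at a time, with the
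parameters in general position.

A chain-free formula for the same operators is given in \cite[Sec.~3]{vd2}, but
its terms still have the shifted poles. The treatment of the analogous operators
for reduced root systems by van Diejen and Emsiz \cite{vde} also proceeds by
residues. A different route leads through affine Hecke algebras \cite{nou,sah}.
It explains why a commutative algebra of difference operators exists, but it
needs the representation of the Hecke algebra, and a further argument to
identify the explicit $\hD_r$ inside that commutative algebra.

Here we show that the shifted poles arise only from multiplying out a product.
One has
\[
\hD_r=\sum_{J\subset\{1,\dots,n\},\ |J|=r}\hR_J\,\hL_J ,
\]
where $\hL_J$ and $\hR_J$ are half-step operators with poles on the unshifted
root hyperplanes only. Each of the three laborious steps then becomes short.
Polynomials are preserved because an alternating polynomial is divisible by the
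Weyl denominator. The eigenvalue is a sum of products of leading coefficients.
Symmetry holds because $\hR_J$ is adjoint to $\hL_J$. Nothing beyond textbook
algebra and complex analysis is assumed.

The closest earlier work is that of Rains \cite{ra1,ra2}. For
$J=\{1,\dots,n\}$, the operators $\hL_J$ and $\hR_J$ are constant multiples of
his lowering and raising operators $D_q^-$ and $D_q^+$. In \cite[Sec.~2]{ra2} he
proves that these are triangular and adjoint, and observes that their products
are diagonalized by Koornwinder polynomials. Our handling of the two factors
adapts his arguments. For $r=1$, the decomposition is the known factorized form
of the Hamiltonian, see Odake and Sasaki \cite[Sec.~3]{os}. What we add is the
use of such operators on every subset $J$, with the interaction between $J$ and
its complement absorbed into $\hR_J$, and the identification of the resulting
sum with $\hD_r$. To our knowledge this is new for $1<r<n$. The passage from
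triangularity and symmetry to the final theorems is the usual one
\cite{mac,koo,vd1}.

Section~\ref{s2} recalls the operators and proves the factorization.
Section~\ref{s3} derives the main results of \cite{vd1}, namely Theorems
3.10--3.12 and Corollaries 3.13--3.14 in the numbering of the arXiv version. Two
elementary lemmas are proved in the appendices.

\section{Factorizing the Difference Operators}\label{s2}

This section defines $\hD_r$ and its half-step factors, and establishes the
relation between them.

\subsection{Van Diejen's Operators}

Throughout, the parameters satisfy
\begin{equation}\label{par}
\beta>0,\qquad g,\ g_0,\ g_1,\ g_0',\ g_1'\ \ge 0 .
\end{equation}
We put
\begin{gather*}
q=e^{-\beta},\qquad t=q^g,\qquad
(a,b,c,d)=\bigl(q^{g_0},\,-q^{g_1},\,q^{g_0'+1/2},\,-q^{g_1'+1/2}\bigr),\\
\kappa=(abcd/q)^{1/2},\qquad
\rho_j=(n-j)g+\tfrac12(g_0+g_1+g_0'+g_1'),
\end{gather*}
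so that $q^{\rho_j}=\kappa t^{n-j}$. The coefficients are built from
\begin{equation}\label{vw}
v(z)=t^{-1/2}\,\frac{1-tz}{1-z},\qquad
w(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{\kappa\,(1-z^2)(1-qz^2)} .
\end{equation}
A factor containing the symbol $\pm$ stands for the product over all choices of
the signs in that factor. For example,
$v(z_jz_k^{\pm1})=v(z_jz_k)\,v(z_j/z_k)$.

A \emph{signed set} $\eps J$ is a set $J\subset\{1,\dots,n\}$ together with signs
$\eps_j\in\{1,-1\}$, $j\in J$. It is written $J$ if all signs are positive and
$-J$ if all are negative. The shift $T_{\eps J}$ replaces $z_j$ by
$q^{\eps_j}z_j$ for $j\in J$, and $T_{\eps J}^{1/2}$ replaces $z_j$ by
$q^{\eps_j/2}z_j$. For $K$ disjoint from $J$, let
\[
V_{\eps J;K}=\prod_{j\in J}w(z_j^{\eps_j})
\prod_{\substack{i,j\in J\\ i<j}}
v(z_i^{\eps_i}z_j^{\eps_j})\,v(qz_i^{\eps_i}z_j^{\eps_j})
\prod_{\substack{j\in J\\ k\in K}}v(z_j^{\eps_j}z_k^{\pm1}).
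\]
For $r=1,\dots,n$, van Diejen's operator is
\begin{equation}\label{Dr}
\hD_r=\sum_{\eps J,\ |J|=r}\ \
\sum_{\substack{\emptyset=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_s=J\\
1\le s\le r}}
(-1)^{s-1}\prod_{l=1}^{s}V_{\eps(J_l\setminus J_{l-1});J_l^c}\
\bigl(T_{\eps J_1}-1\bigr),
\end{equation}
where complements are taken in $\{1,\dots,n\}$.

\medskip\noindent\emph{Note.} This is \cite[Eq.~(2.6)]{vd1} in the variables
$z_j=e^{ix_j}$, with the scale factor $\alpha=1/2$ used in Section~3 of that
paper. The functions called $v_a(x)$ and $v_b(x)$ there are $v(e^{ix})$ and
$w(e^{ix})$.

\subsection{The Operators $\hL_J$ and $\hR_J$}

Remove the shifted poles from $w$ by setting
\begin{equation}\label{u}
u(z)=\frac{1-qz^2}{q^{1/2}z}\,w(z)
=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{q^{1/2}\kappa\,z\,(1-z^2)} .
\end{equation}

\begin{dfn}[half-step operators]
For $J\subset\{1,\dots,n\}$, let
\begin{equation}\label{LR}
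\hL_J=\sum_{\eps\in\{1,-1\}^J}A_{\eps J}\,T^{1/2}_{\eps J},\qquad
\hR_J=\sum_{\eps\in\{1,-1\}^J}B_{\eps J}\,T^{1/2}_{\eps J},
\end{equation}
with
\begin{align*}
A_{\eps J}&=\prod_{j\in J}\frac1{z_j^{-\eps_j}-z_j^{\eps_j}}
\prod_{\substack{i,j\in J\\ i<j}}v(z_i^{\eps_i}z_j^{\eps_j}),\\
B_{\eps J}&=\prod_{j\in J}u(z_j^{\eps_j})
\prod_{\substack{i,j\in J\\ i<j}}v(z_i^{\eps_i}z_j^{\eps_j})
\prod_{\substack{j\in J\\ k\in J^c}}v(z_j^{\eps_j}z_k^{\pm1}).
\end{align*}
\end{dfn}

Let $\A$ be the ring of real Laurent polynomials in $z_1,\dots,z_n$. Let $W$ be
the group generated by the permutations and inversions of these variables, and
$W_J$ the corresponding group for the variables $z_j$, $j\in J$. Conjugation by
an element of $W$ only relabels the signed sets in \eqref{LR}. Therefore $\hL_J$
commutes with $W_J\times W_{J^c}$, and $\sum_{|J|=r}\hR_J\hL_J$ commutes with $W$.

The Weyl denominator of $W_J$ is
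\[
\delta_J=\prod_{j\in J}(z_j-z_j^{-1})
\prod_{\substack{i,j\in J\\ i<j}}(z_i+z_i^{-1}-z_j-z_j^{-1}).
\]
Up to a unit of $\A$, it is the product of the distinct primes $z_j-1$, $z_j+1$,
$z_i-z_j$ and $z_i-z_j^{-1}$. The denominators of $A_{\eps J}$ and $B_{\eps J}$
consist of such primes, each occurring at most once, so
\begin{equation}\label{den}
\delta_J\,A_{\eps J}\in\A,\qquad \delta_{\{1,\dots,n\}}\,B_{\eps J}\in\A .
\end{equation}

\begin{lem}\label{weyl}
{\rm i.} If $F$ is a $W_J$-invariant rational function and $\delta_JF\in\A$,
then $F\in\A$.

\noindent{\rm ii.} One has $\hL_J(\A^W)\subset\A$, and $\hL_J1=0$ if
$J\ne\emptyset$.
\end{lem}

\begin{proof}
i. The polynomial $\delta_JF$ changes sign under each reflection in $W_J$. It
therefore vanishes on the zero set of each prime factor of $\delta_J$, and so is
divisible by $\delta_J$.

ii. The inclusion follows from part i and \eqref{den}. Now take $j\in J$ and fix
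the other variables generically. Since $v$ is finite at $0$ and $\infty$, every
$A_{\eps J}$ tends to zero both for $z_j\to0$ and for $z_j\to\infty$. The same
then holds for the Laurent polynomial $\hL_J1$, which forces it to vanish.
\end{proof}

\subsection{The Sum over Chains}

The chains in \eqref{Dr} come from iterating the relation $\hL_J1=0$.

\begin{prp}[factorization]\label{fact}
As difference operators,
\begin{equation}\label{DRL}
\hD_r=\sum_{|J|=r}\hR_J\,\hL_J,\qquad r=1,\dots,n .
\end{equation}
\end{prp}

\begin{proof}
We show that, for each $\eps J$, the inner sum in \eqref{Dr} equals
$B_{\eps J}T^{1/2}_{\eps J}\hL_J$. As $\hL_J$ commutes with the inversions, we
may take all signs positive. Put
\begin{gather*}
C_J=\prod_{j\in J}\frac{q^{1/2}z_j}{1-qz_j^2},\qquad
N_M=(-1)^{|M|}\prod_{\substack{i,j\in M\\ i<j}}v\Bigl(\frac1{qz_iz_j}\Bigr),\\
P_{K;M}=\prod_{\substack{i,j\in K\\ i<j}}v(qz_iz_j)
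\prod_{\substack{i\in K\\ j\in M}}v(z_i/z_j).
\end{gather*}
Labeling each term of $\hL_J$ by the set $K$ of indices with positive sign, we get
\begin{equation}\label{TL}
T_J^{1/2}\hL_J=C_J\sum_{K\subset J}P_{K;J\setminus K}\,N_{J\setminus K}\,T_K .
\end{equation}
Apply this to the constant $1$, with any nonempty set $M$ in place of $J$. By
Lemma~\ref{weyl},
\begin{equation}\label{rec}
N_M=-\sum_{\emptyset\ne K\subset M}P_{K;M\setminus K}\,N_{M\setminus K}.
\end{equation}
Use \eqref{rec} once to eliminate the term $K=\emptyset$ from \eqref{TL}, and
then repeatedly until only $N_\emptyset=1$ is left:
\begin{align*}
T_J^{1/2}\hL_J
&=C_J\sum_{\emptyset\ne J_1\subset J}
P_{J_1;J\setminus J_1}\,N_{J\setminus J_1}\,(T_{J_1}-1)\\
&=C_J\sum_{\emptyset=J_0\subsetneq\dots\subsetneq J_s=J}(-1)^{s-1}
\prod_{l=1}^sP_{J_l\setminus J_{l-1};J\setminus J_l}\ (T_{J_1}-1).
\end{align*}
It remains to see that, for every chain,
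\[
B_J\,C_J\prod_{l=1}^sP_{J_l\setminus J_{l-1};J\setminus J_l}
=\prod_{l=1}^sV_{J_l\setminus J_{l-1};J_l^c}.
\]
The two sides have the same factors. An index $j\in J$ contributes $w(z_j)$, by
\eqref{u}. A pair $j\in J$, $k\in J^c$ contributes $v(z_jz_k^{\pm1})$. A pair
$\{i,j\}\subset J$ contributes $v(z_iz_j)\,v(qz_iz_j)$ if $i$ and $j$ enter the
chain at the same step, and $v(z_iz_j)\,v(z_i/z_j)$ if $i$ enters before $j$.
\end{proof}

\noindent\emph{Remark.} Substituting \eqref{TL} and its images under inversions
directly into the right-hand side of \eqref{DRL} gives the chain-free formula of
\cite[Sec.~3]{vd2}. If that formula is taken as the definition of $\hD_r$, the
recursion \eqref{rec} is not needed.

\section{Joint Eigenfunctions}\label{s3}

From here on, $\hD_r$ is used only in the form \eqref{DRL}. We show that it is
triangular and symmetric, and then draw the conclusions.

\subsection{The Koornwinder Polynomials}

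Let $\Pp=\{\lambda\in\mathbb Z^n\mid\lambda_1\ge\dots\ge\lambda_n\ge0\}$. For
$\mu,\nu\in\mathbb Z^n$, write $\nu\le\mu$ if
$\nu_1+\dots+\nu_k\le\mu_1+\dots+\mu_k$ for $k=1,\dots,n$. The orbit sums
$m_\lambda=\sum_{\nu\in W\lambda}z^\nu$, $\lambda\in\Pp$, form a basis of $\A^W$.
They are real on the torus $\T=\{|z_1|=\dots=|z_n|=1\}$.

With $(z;q)_\infty=\prod_{m\ge0}(1-q^mz)$, define
\[
\varphi(z)=\frac{(z;q)_\infty}{(tz;q)_\infty},\qquad
\psi(z)=\frac{(z^2;q)_\infty}
{(az;q)_\infty(bz;q)_\infty(cz;q)_\infty(dz;q)_\infty}.
\]
Comparison with \eqref{vw} gives
\begin{equation}\label{pearson}
\varphi(qz)=t^{1/2}\,v(z)\,\varphi(z),\qquad
\psi(qz)=\kappa\,w(z)\,\psi(z).
\end{equation}
For all parameters \eqref{par}, \emph{$\varphi$ and $\psi$ are holomorphic on a
neighborhood of the closed unit disc.} Indeed, a denominator can vanish on that
disc only if $t=1$, $a=1$ or $b=-1$. In the first case $\varphi=1$. In the other
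two, the simple zero at $z=1$ or $z=-1$ is cancelled by the factor $1-z^2$ of the
numerator.

Koornwinder's weight function and inner product are
\[
\Delta=\prod_{1\le j\le n}\psi(z_j^{\pm1})
\prod_{1\le i<j\le n}\varphi(z_i^{\pm1}z_j^{\pm1}),\qquad
\langle f,h\rangle=\int_\T f\,h\,\Delta\quad(f,h\in\A^W),
\]
where $\int_\T$ is the Haar integral. On $\T$ the factors of $\Delta$ occur in
complex conjugate pairs. Thus $\Delta$ is continuous and positive almost
everywhere, and $\langle\cdot,\cdot\rangle$ is positive definite.

\begin{dfn}[Koornwinder polynomials]
For $\lambda\in\Pp$, let $\A^W_{<\lambda}$ be the span of the finitely many
$m_\mu$ with $\mu\in\Pp$ and $\mu<\lambda$. Then $p_\lambda$ is the unique element
of $m_\lambda+\A^W_{<\lambda}$ that is orthogonal to $\A^W_{<\lambda}$.
\end{dfn}

The $p_\lambda$ form a basis of $\A^W$. Allowing complex coefficients, as in
\cite{vd1}, gives the same polynomials, since $m_\lambda$ and $\Delta$ are real.

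\subsection{Triangularity and the Spectrum}

For $\theta\in\mathbb R^n$, and with $\ch=\cosh$, set
\begin{align}
E_r(\theta)&=2^r\sum_{1\le j_1<\dots<j_r\le n}\ \prod_{l=1}^r
\bigl(\ch\beta\theta_{j_l}-\ch\beta\rho_{j_l+r-l}\bigr)\label{E1}\\
&=2^r\sum_{s=0}^r(-1)^{r-s}\,
S_s(\ch\beta\theta_1,\dots,\ch\beta\theta_n)\,
H_{r-s}(\ch\beta\rho_r,\dots,\ch\beta\rho_n).\label{E2}
\end{align}
Here $S_s$ and $H_s$ are the elementary and the complete symmetric polynomials.
The factorization produces \eqref{E1}, while \eqref{E2} is the expression in
\cite[Prop.~3.5]{vd1}. Their equality is checked in Appendix~\ref{appA}.

\begin{prp}[triangularity and eigenvalues]\label{tri}
The operator $\hD_r$ maps $\A^W$ into itself, and
\[
\hD_r\,m_\lambda\in E_r(\lambda+\rho)\,m_\lambda+\A^W_{<\lambda},
\qquad\lambda\in\Pp .
\]
\end{prp}

\begin{proof}
Let $f\in\A^W$. Each $\hL_Jf$ lies in $\A$ by Lemma~\ref{weyl}.ii. By \eqref{den},
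the $W$-invariant function $\sum_{|J|=r}\hR_J\hL_Jf$ then lies in $\A$ after
multiplication by $\delta_{\{1,\dots,n\}}$. Lemma~\ref{weyl}.i gives
$\hD_rf\in\A^W$.

To find the leading term, we use the coordinates $\zeta_k=z_{k+1}/z_k$ for $k<n$
and $\zeta_n=1/z_n$. Write $F\simeq\gamma z^\mu$ if the rational function
$z^{-\mu}F$ is regular at $\zeta=0$ with value $\gamma$, where $\gamma=0$ is
allowed. Such relations can be multiplied, and added when $\mu$ is the same. They
can also be shifted, since a shift only rescales the $\zeta_k$. We have
\[
z^{\nu-\mu}=\prod_{k=1}^n\zeta_k^{(\mu_1-\nu_1)+\dots+(\mu_k-\nu_k)}.
\]
So for a Laurent polynomial $F$, the relation $F\simeq\gamma z^\mu$ says exactly
that $F-\gamma z^\mu$ contains only monomials $z^\nu$ with $\nu<\mu$. In
particular $m_\lambda\simeq z^\lambda$, and it suffices to prove
$\hD_rm_\lambda\simeq E_r(\lambda+\rho)z^\lambda$.

For signs $\eps,\eps'$, formulas \eqref{vw} and \eqref{u} give
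\[
v(z_i^{\eps}z_k^{\eps'})\simeq t^{\eps/2}\ \ (i<k),\qquad
\frac1{z_j^{-\eps}-z_j^{\eps}}\simeq-\eps z_j^{-1},\qquad
u(z_j^\eps)\simeq-\eps\,(q^{1/2}\kappa)^{\eps}z_j .
\]
Hence $v(z_j^\eps z_k^{\pm1})\simeq t^\eps$ if $j<k$, and
$v(z_j^\eps z_k^{\pm1})\simeq1$ if $j>k$. Let $J=\{j_1<\dots<j_r\}$. The index
$j_l$ precedes $r-l$ elements of $J$ and $n-j_l-(r-l)$ elements of $J^c$, so
\begin{align*}
A_{\eps J}&\simeq\prod_{l=1}^r(-\eps_{j_l})
\bigl(t^{(r-l)/2}\bigr)^{\eps_{j_l}}z_{j_l}^{-1},\\
B_{\eps J}&\simeq\prod_{l=1}^r(-\eps_{j_l})
\bigl(q^{1/2}\kappa\,t^{\,n-j_l-(r-l)/2}\bigr)^{\eps_{j_l}}z_{j_l}.
\end{align*}
The sums over the signs now factor. With
\[
X_l=q^{\lambda_{j_l}/2}\,t^{(r-l)/2},\qquad
Y_l=q^{\lambda_{j_l}/2}\,\kappa\,t^{\,n-j_l-(r-l)/2},
\]
we obtain in turn
\[
\hL_Jm_\lambda\simeq z^\lambda\prod_{l=1}^r(X_l^{-1}-X_l)\,z_{j_l}^{-1},\qquad
\hR_J\hL_Jm_\lambda\simeq z^\lambda\prod_{l=1}^r(X_l^{-1}-X_l)(Y_l^{-1}-Y_l).
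\]
Since $X_lY_l=q^{\lambda_{j_l}+\rho_{j_l}}$ and $Y_l/X_l=q^{\rho_{j_l+r-l}}$, the
$l$th factor of the last product equals
$2\ch\beta(\lambda_{j_l}+\rho_{j_l})-2\ch\beta\rho_{j_l+r-l}$. Summing over $J$
gives \eqref{E1} at $\theta=\lambda+\rho$.
\end{proof}

\subsection{Adjointness and Symmetry}

For $|J|=r$, let $\Omega_J$ be the product of those factors of $\Delta$ that
involve only variables $z_k$ with $k\in J^c$. Define
\[
\Delta_J=\frac{\Omega_J}{\kappa^{r}\,t^{r(n-r)}}
\prod_{j\in J}(1-z_j^{\pm2})\,\psi(q^{1/2}z_j^{\pm1})
\prod_{\substack{i,j\in J\\ i<j}}\varphi(z_i^{\pm1}z_j^{\pm1})
\prod_{\substack{j\in J\\ k\in J^c}}\varphi(q^{1/2}z_j^{\pm1}z_k^{\pm1}).
\]
Like $\Delta$, this function is continuous and nonnegative on $\T$, and it is
invariant under every inversion $z_j\to z_j^{-1}$.

\begin{lem}[adjointness]\label{adj}
For all $f,h\in\A$,
\[
\int_\T(\hR_Jf)\,h\,\Delta=\int_\T f\,(\hL_Jh)\,\Delta_J .
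\]
\end{lem}

\begin{proof}
Put $y_j=q^{1/2}z_j$ for $j\in J$ and $y_k=z_k$ for $k\in J^c$. Apart from
$\Omega_J$, the product $B_J\Delta$ consists of the following three kinds of
factors, where $i,j\in J$ and $k\in J^c$. We rewrite them by means of
\eqref{pearson}:
\begin{align}
u(z_j)\,\psi(z_j^{\pm1})
&=\kappa^{-1}(y_j^{-1}-y_j)\,\psi(qz_j)\,\psi(z_j^{-1})\label{g1}\\
&=\kappa^{-1}(y_j-y_j^{-1})^{-1}\,(1-y_j^{\pm2})\,\psi(q^{1/2}y_j^{\pm1}),
\notag\\[1ex]
v(z_iz_j)\,\varphi(z_i^{\pm1}z_j^{\pm1})
&=t^{-1/2}\varphi(qz_iz_j)\,\varphi(z_i^{-1}z_j^{-1})\,
\varphi(z_i/z_j)\,\varphi(z_j/z_i)\label{g2}\\
&=v(y_i^{-1}y_j^{-1})\,\varphi(y_i^{\pm1}y_j^{\pm1}),\notag\\[1ex]
v(z_jz_k^{\pm1})\,\varphi(z_j^{\pm1}z_k^{\pm1})
&=t^{-1}\varphi(qz_jz_k^{\pm1})\,\varphi(z_j^{-1}z_k^{\pm1})\label{g3}\\
&=t^{-1}\varphi(q^{1/2}y_j^{\pm1}y_k^{\pm1}).\notag
\end{align}
The unnumbered lines show that $(B_J\Delta)(z)=(A_{-J}\Delta_J)(y)$.

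In the function $B_J\Delta\cdot h\cdot T_J^{1/2}f$, replace $z_j$ by $\tau z_j$
for all $j\in J$, and let $I(\tau)$ be the integral of the result over $\T$. For
$1\le|\tau|\le q^{-1/2}$, every argument of $\varphi$ or $\psi$ in $\Omega_J$ and
on the right of the numbered lines \eqref{g1}--\eqref{g3} lies in the closed unit
disc. Hence $I$ is holomorphic on a neighborhood of this annulus. It is constant
on $|\tau|=1$, by the invariance of Haar measure, so it is constant throughout.
The equality $I(1)=I(q^{-1/2})$ reads
\[
\int_\T\bigl(B_JT_J^{1/2}f\bigr)\,h\,\Delta
=\int_\T f\,\bigl(A_{-J}T_{-J}^{1/2}h\bigr)\,\Delta_J ,
\]
and both integrands are continuous. Since $f$ and $h$ are arbitrary, inverting
variables gives the same identity with the signed sets $\eps J$ and $-\eps J$ in
place of $J$ and $-J$, the weights being unchanged. Now sum over $\eps$.
\end{proof}

\begin{prp}[symmetry]\label{sym}
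For all $f,h\in\A^W$,
\begin{equation}\label{form}
\langle\hD_rf,h\rangle
=\sum_{|J|=r}\int_\T(\hL_Jf)\,(\hL_Jh)\,\Delta_J
=\langle f,\hD_rh\rangle .
\end{equation}
\end{prp}

\begin{proof}
For the first equality, use \eqref{DRL} and apply Lemma~\ref{adj} to the Laurent
polynomials $\hL_Jf$ and $h$. The middle expression is symmetric in $f$ and $h$.
\end{proof}

\subsection{Diagonalization and Its Consequences}

\begin{thm}[eigenfunctions]\label{main}
For all parameters \eqref{par}, all $\lambda\in\Pp$ and $r=1,\dots,n$,
\[
\hD_r\,p_\lambda=E_r(\lambda+\rho)\,p_\lambda .
\]
\end{thm}

\begin{proof}
Let $\hD=\hD_r-E_r(\lambda+\rho)$. By Proposition~\ref{tri}, $\hD$ maps both
$m_\lambda$ and $\A^W_{<\lambda}$ into $\A^W_{<\lambda}$. So $\hD p_\lambda$ and
$\hD^2p_\lambda$ lie in $\A^W_{<\lambda}$. Proposition~\ref{sym} now gives
$\langle\hD p_\lambda,\hD p_\lambda\rangle
=\langle p_\lambda,\hD^2p_\lambda\rangle=0$.
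\end{proof}

\begin{thm}[commutativity]
As difference operators, $\hD_r\hD_{r'}=\hD_{r'}\hD_r$ for $1\le r,r'\le n$.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, the commutator annihilates a basis of $\A^W$. It is
therefore zero, by Lemma~\ref{vanish} of Appendix~\ref{appB}.
\end{proof}

Let $\mathbb D=\mathbb R[\hD_1,\dots,\hD_n]$, and let $\mathcal S$ be the algebra
of real symmetric polynomials in $\ch\beta\theta_1,\dots,\ch\beta\theta_n$.

\begin{thm}[$\mathbb D\cong\mathcal S$]
To every $S\in\mathcal S$ there corresponds exactly one $\hD\in\mathbb D$ with
$\hD p_\lambda=S(\lambda+\rho)\,p_\lambda$ for all $\lambda\in\Pp$. This
correspondence is an isomorphism of algebras.
\end{thm}

\begin{proof}
By \eqref{E2}, $E_r$ equals $2^rS_r$ plus a linear combination of
$S_0,\dots,S_{r-1}$. So $S=Q(E_1,\dots,E_n)$ for a unique real polynomial $Q$, and
$\hD=Q(\hD_1,\dots,\hD_n)$ has the required eigenvalues. It is the only such
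operator by Lemma~\ref{vanish}. The map $S\mapsto\hD$ is a surjective
homomorphism by construction. If $\hD=0$, then $S$ vanishes on $\Pp+\rho$. Since
$\Pp$ contains products of arbitrarily long integer intervals, and $\ch$ is
injective on $[0,\infty)$, this forces $S=0$.
\end{proof}

\begin{cor}[orthogonality and self-adjointness]
The $p_\lambda$ form an orthogonal basis of the $W$-invariant part of
$L^2(\T,\Delta)$. Each $\hD\in\mathbb D$ is essentially self-adjoint on their
complex span.
\end{cor}

\begin{proof}
The numbers $E_r(\lambda+\rho)$, $r=1,\dots,n$, determine the elementary
symmetric polynomials of the decreasing sequence $\ch\beta(\lambda_j+\rho_j)$,
and hence determine $\lambda$. Two different $p_\lambda$ thus have different
eigenvalues for some $\hD_r$, and are orthogonal by Proposition~\ref{sym}. They
are complete because trigonometric polynomials are dense. Finally, an operator
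that is diagonal with real eigenvalues on an orthogonal basis is essentially
self-adjoint on the span of that basis.
\end{proof}

\noindent\emph{Remarks.} \emph{i.} For $f\in\A^W$, the polynomial $\hL_Jf$ is
invariant under all inversions and hence real on $\T$. So \eqref{form} writes
$\langle\hD_rf,f\rangle$ as a sum of integrals of squares against nonnegative
weights. In physical terms, every one of the $n$ quantum integrals has the
factorized form known for the Hamiltonian.

\emph{ii.} The factor $2^r$ in \eqref{E2} agrees with \cite[Prop.~3.5]{vd1}. It is
left out in the abbreviated statement of \cite[Thm.~3.10]{vd1}.

\appendix
\section{Appendix: Two Expressions for the Eigenvalues}\label{appA}

Sums of the form \eqref{E1} are known as the interpolation polynomials attached
to a single column, and in that form they occur in the work of Komori, Noumi and
Shiraishi \cite{kns}. We include a proof of the identity that we need. The
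equality of \eqref{E1} and \eqref{E2} is its special case
$\xi_j=\ch\beta\theta_j$, $\eta_i=\ch\beta\rho_{r+i-1}$.

\begin{lem}
For indeterminates $\xi_j,\eta_i$ and $0\le r\le n+1$,
\[
\sum_{1\le j_1<\dots<j_r\le n}\ \prod_{l=1}^r(\xi_{j_l}-\eta_{j_l-l+1})
=[y^r]\ \frac{\prod_{j=1}^n(1+y\xi_j)}{\prod_{i=1}^{n-r+1}(1+y\eta_i)},
\]
where $[y^r]$ denotes the coefficient of $y^r$ in the power series.
\end{lem}

\begin{proof}
Both sides equal $1$ for $r=0$ and $0$ for $r=n+1$. For $1\le r\le n$, both
satisfy
\[
F_{r,n}=F_{r,n-1}+(\xi_n-\eta_{n-r+1})\,F_{r-1,n-1}.
\]
On the left, this follows by separating the terms with $j_r=n$. On the right, it
follows from
\[
\frac{1+y\xi_n}{1+y\eta_{n-r+1}}
=1+\frac{y\,(\xi_n-\eta_{n-r+1})}{1+y\eta_{n-r+1}} .
\]
Induction on $n$ finishes the proof.
\end{proof}

\section{Appendix: Operators that Annihilate $\A^W$}\label{appB}

The next lemma is a case of a result of Ruijsenaars presented in
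\cite[App.~C]{vd1}. We keep his idea of using a Vandermonde determinant, but
apply it to the powers of one polynomial. For $\nu\in\mathbb Z^n$, let $T^\nu$ be
the shift $z_j\to q^{\nu_j}z_j$.

\begin{lem}\label{vanish}
If a finite sum $\sum_\nu U_\nu T^\nu$ with rational coefficients $U_\nu$
annihilates $\A^W$, then all $U_\nu$ are zero.
\end{lem}

\begin{proof}
Let $m=\sum_j(z_j+z_j^{-1})$. Applying the operator to $m^k$ gives
$\sum_\nu U_\nu\,(T^\nu m)^k=0$ for all $k\ge0$. The $T^\nu m$ are distinct
elements of the field of rational functions, so this Vandermonde system has only
the zero solution.
\end{proof}

\end{document}
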